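\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\theoremstyle{remark}
\newtheorem*{introexample}{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\cP}{\mathcal{P}}

\title{A length--area proof of Wasserstein finiteness for analytic cycle spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cavalletti, Cecchi and Lerario showed that the inner Wasserstein distance on a
connected analytic subset of the Barlet space of a compact K\"ahler manifold is
finite, complete and geodesic. We give a short proof of their theorem. In a
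holomorphic disk of cycles, Stokes' theorem and the Cauchy--Schwarz inequality
bound the mean square Wasserstein length of the radii by a weighted volume of the
graph, and this volume is finite by Weierstrass preparation. The argument uses no
subanalytic geometry, no {\L}ojasiewicz inequality and no resolution of
singularities.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Why can one analytic cycle be deformed into another at finite transport cost, even
if every cycle along the way is singular? Antonini, Cavalletti and Lerario
\cite{ACL} showed that such deformations exist between projective hypersurfaces of
the same degree. Cavalletti, Cecchi and Lerario \cite{CCL} extended this to cycles
of any dimension in a compact K\"ahler manifold. In this paper we deduce the latter
result from a single integral inequality.

Let $(M,\omega)$ be a compact connected K\"ahler manifold and let
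$0\le q\le\dim_\C M$. The Barlet space $\mathcal C_q(M)$ parametrizes the effective
$q$-cycles $\gamma=\sum_jm_j[Z_j]$ of $M$. Throughout, $B$ is one of its connected
components, different from that of the zero cycle. The number
$V:=\int_\gamma\omega^q>0$ is the same for all $\gamma\in B$, and the formula
\[
 \int_Mf\,\dd\mu(\gamma):=\frac1V\int_\gamma f\,\omega^q,\qquad f\in C^0(M),
\]
defines a map $\mu$ from $B$ to the space $\cP(M)$ of probability measures. We write
$\W$ for the quadratic Wasserstein distance on $\cP(M)$ and $L_\W$ for the
associated length of curves. For $A\subset B$, the \emph{inner Wasserstein distance}
is
\[
 \W_A^{\mathrm{in}}(\gamma_0,\gamma_1):=
 \inf\bigl\{L_\W(\mu\circ c):\ c\in C^0([0,1];A),\ c(0)=\gamma_0,\
 c(1)=\gamma_1\bigr\}.
\]
Here is the main theorem of \cite{CCL}, in the general form given in Theorems~3.5
and~3.14 of that paper.

\begin{introtheorem}[Cavalletti--Cecchi--Lerario]\label{thm:A}
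For every connected closed analytic subset $A\subset B$, including $A=B$, the
distance $\W_A^{\mathrm{in}}$ is finite, and the metric space
$(A,\W_A^{\mathrm{in}})$ is complete and geodesic.
\end{introtheorem}

The proof is completed in Section~\ref{ss:end}. The substance of the theorem is
finiteness, since the other two assertions then follow from compactness.

In \cite{CCL}, finiteness is obtained by showing that \emph{every} real-analytic arc
of cycles has finite length. This requires isolating the critical locus of the
family, constructing a normal velocity field away from it, bounding that field by a
subanalytic {\L}ojasiewicz inequality, and justifying Stokes' theorem on a singular
real slice by the support theorem for flat currents. The arcs themselves come from a
real-analytic embedding of $B$, o-minimality and Puiseux expansions.

Theorem~\ref{thm:A} asks only for \emph{some} path of finite length, and all of these
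steps can be avoided by estimating many paths at once. Let $\Delta\subset\C$ be the
open unit disk. By a \emph{disk of cycles} we mean a holomorphic map
$\alpha:\Delta'\to B$, where $\Delta'$ is an open disk containing
$\overline\Delta$. Its graph is a $(q+1)$-cycle $G$ in $\Delta'\times M$. We denote
by $t$ the coordinate on $\Delta'$, and keep the notation $\omega$ for the pullback
of the K\"ahler form to the product.

\begin{introtheorem}\label{thm:B}
Let $\alpha$ be a disk of cycles, and let $L(\theta)$ be the Wasserstein length of
the radius $r\mapsto\mu(\alpha(re^{i\theta}))$, $0\le r\le1$. For all sufficiently
small $\delta>0$,
\begin{equation}\label{eq:main}
 \int_0^{2\pi}L(\theta)^2\,\dd\theta\ \le\
 \frac1{\delta V}\int_{G\cap\{0<|t|<1\}}|t|^{-\delta}\,\omega^{q+1}\ <\ \infty .
\end{equation}
The first inequality holds for every $\delta>0$.
\end{introtheorem}

The two inequalities are proved in Sections~\ref{ss:rays} and~\ref{ss:volume},
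respectively. Because we average over $\theta$, the integration by parts takes place
on the complex cycle $G$, where Stokes' theorem is Lelong's classical result. The
singularities and multiplicities of the cycles $\alpha(t)$ need no analysis, and no
velocity has to be estimated pointwise. Theorem~\ref{thm:A} follows quickly: each
point of a disk is at finite distance from almost every other point, hence from all
of them, and chains of disks connect $A$. We neither use nor reprove the statement
of \cite{CCL} about arbitrary real-analytic arcs.

\begin{introexample}
Let $M=\C/(10\mathbb Z+10i\mathbb Z)$ with its Euclidean metric, and let
$\alpha(t)$ be the zero-cycle of the $d$ solutions of $x^d=t$. Here $V=d$ and
$L\equiv1$. The middle term of \eqref{eq:main} is finite exactly for $\delta<2/d$,
and then equals $2\pi/\bigl(d\delta(2-d\delta)\bigr)$. So $\delta$ must depend on
the family, and the first inequality is an equality for $\delta=1/d$.
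\end{introexample}

\medskip
\noindent\textbf{Plan of the paper.}
Section~\ref{sec:prelim} states the classical results that we use and puts them in
the required form. Section~\ref{sec:proof} proves Theorem~\ref{thm:B} and then
Theorem~\ref{thm:A}.

\medskip
\noindent\textbf{History of the ideas.}
From \cite{CCL} we keep the passage to the graph of a holomorphic family, and the
derivation of a continuity equation from Stokes' theorem and $\dd\omega=0$.
Averaging lengths over a family of curves is the length--area method of function
theory \cite[Chapter~4]{Ahlfors}. Related distance estimates for K\"ahler metrics
and currents are due to Li \cite[Section~4]{Li} and to Guedj, Guenancia and Zeriahi
\cite{GGZ}.

The closest use of this method is by Yang \cite{Yang}, who treats cycles in
projective space with the Fubini--Study metric and obtains finer conclusions there,
including compactness and H\"older bounds. In \cite[Lemma~3.1]{Yang}, lengths are
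averaged over rays and two points are joined through a common third point, as we do
below. That argument is applied to a smooth metric on a generic parameter locus,
which is built by resolving the cycles and controlled through Chow forms. The
Weierstrass estimate at the end of our Lemma~\ref{lem:volume} is standard and also
appears in \cite[Lemma~2.3]{Yang}. The rest of that lemma adapts the usual proof that
analytic sets have locally finite volume. Our contribution is inequality
\eqref{eq:main} and its direct proof on the graph, which needs no metric or potential
on the parameter space.

\section{Preliminaries}\label{sec:prelim}

\subsection{Analytic sets and Stokes' theorem}
Complex spaces are assumed reduced. Integrals over a cycle $Z$ are taken on the
regular part of its support $|Z|$, with multiplicities. We use two textbook theorems.

\begin{enumerate}
\item[(P)] \emph{Local parametrization}
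\cite[Theorem~II.4.19 and Section~III.2]{Demailly}. Let $(X,0)$ be an analytic germ
of pure dimension $k$ in $\C^N$. In generic linear coordinates, each coordinate
projection $p_I:\C^N\to\C^k$ restricts to a branched covering $X_I\to U_I$. Here
$X_I$ is an arbitrarily small neighborhood of $0$ in $X$, $U_I$ is a ball centered at
$0$, and $0$ is the only point above $0$. A branched covering is a proper surjection
with finite fibers, which is an unramified covering outside a proper analytic subset
of the base with nowhere dense preimage.

\item[(S)] \emph{Lelong's theorem} \cite{Lelong}, \cite[Theorem~III.2.7]{Demailly}.
A $k$-cycle $Z$ in a complex manifold has locally finite volume, and
$\int_Z\dd\eta=0$ for every smooth compactly supported $(2k-1)$-form $\eta$.
\end{enumerate}

The following consequence of (P) is well known from the definition of the Kobayashi
pseudodistance.

\begin{lemma}\label{lem:curves}
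Let $x$ be a point of a complex space $A$. For every $y$ in some neighborhood of $x$,
there is a holomorphic map from a connected Riemann surface to $A$ whose image
contains $x$ and $y$.
\end{lemma}

\begin{proof}
The germ $(A,x)$ has finitely many irreducible components, which we treat
separately. By (P), we may thus assume that $p:A\to U\subset\C^k$ is a branched
covering of a ball, with $p^{-1}(0)=\{x\}$. Given $y\ne x$, let
$\ell:=U\cap\C p(y)$. The set $p^{-1}(\ell)$ is defined by $k-1$ equations and is
finite over $\ell$, so it has pure dimension one. Let $C$ be an irreducible component
of it through $y$. The normalization of $C$ is a connected Riemann surface, on which
$p$ induces a nonconstant proper holomorphic map to the disk $\ell$. This map is open
and closed, hence onto. Therefore $x\in C$.
\end{proof}

\subsection{The cycle space and graph-cycles}\label{ss:cycles}
The component $B$ is a compact complex space \cite{Fujiki,Lieberman}, and
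$\gamma\mapsto\int_\gamma\beta$ is continuous for each continuous $(q,q)$-form
$\beta$ \cite[Theorem~4.2.26]{BM1}. Hence $\mu$ is continuous for the narrow
topology, which is the topology of $\W$ because $M$ is compact. The support of
$\mu(\gamma)$ is $|\gamma|$, and its density at regular points gives the
multiplicities, so $\mu$ is injective. Thus $\W(\mu(\cdot),\mu(\cdot))$ is a distance
inducing the topology of $B$.

Let $\alpha$ be a disk of cycles and put $\mu_t:=\mu(\alpha(t))$. The \emph{graph} of
$\alpha$ is an effective $(q+1)$-cycle $G$ in $\Delta'\times M$, with support
$\{(t,x):x\in|\alpha(t)|\}$, whose intersection cycle with $\{t\}\times M$ is
$\alpha(t)$ for every $t$; see \cite[Theorem~4.3.11]{BM1} and
\cite[Proposition~7.1.5.1]{BM2}. We write $\lambda$ for the Euclidean volume form of
any $\C^k$.

\begin{lemma}\label{lem:fubini}
For every continuous function $f$ with compact support in $\Delta'\times M$,
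\[
 \int_Gf\,\lambda\wedge\omega^q
 =V\int_{\Delta'}\Bigl(\int_Mf(t,\cdot)\,\dd\mu_t\Bigr)\lambda .
\]
\end{lemma}

\begin{proof}
Let $G^\circ$ be the set of regular points of $|G|$ at which $t$ is a submersion.
The fibers of $t$ have dimension $q$, so $t$ is nowhere locally constant, and
$|G|\setminus G^\circ$ is a countable union of complex manifolds of dimension at most
$q$. This set is therefore null in $G$. Its $2q$-dimensional volume is
$\sigma$-finite, so it is also null in all but countably many fibers. Along $G^\circ$
the intersection with $\{t\}\times M$ is transverse, so $G$ and $\alpha(t)$ have the
same multiplicity there. The formula is now Fubini's theorem for the submersion
$t:G^\circ\to\Delta'$.
\end{proof}

\subsection{Length spaces}
For a metric space $(X,\mathsf d)$, let $\mathsf d^{\mathrm{in}}\ge\mathsf d$ denote
the infimum of the lengths of paths between two points. The next lemma is standard;
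compare \cite[Section~2.5]{BBI}.

\begin{lemma}\label{lem:metric}
If $(X,\mathsf d)$ is compact and $\mathsf d^{\mathrm{in}}$ is finite, then
$(X,\mathsf d^{\mathrm{in}})$ is complete and geodesic.
\end{lemma}

\begin{proof}
Suppose that $y_k\to y$ for $\mathsf d$ and that
$\ell:=\liminf_k\mathsf d^{\mathrm{in}}(x,y_k)<\infty$. Parametrize almost minimizing
paths from $x$ to $y_k$ on $[0,1]$ with constant speed. By Arzel\`a--Ascoli, a
subsequence converges to a path $c$ from $x$ to $y$ that is $\ell$-Lipschitz for
$\mathsf d$, hence also for $\mathsf d^{\mathrm{in}}$. In particular
$\mathsf d^{\mathrm{in}}(x,y)\le\ell$.

If $y_k=y$ for all $k$, then $\ell=\mathsf d^{\mathrm{in}}(x,y)$ and $c$ is a
geodesic. If $(y_k)$ is Cauchy for $\mathsf d^{\mathrm{in}}$, it has a
$\mathsf d$-limit $y$, and
$\mathsf d^{\mathrm{in}}(y_j,y)\le\liminf_k\mathsf d^{\mathrm{in}}(y_j,y_k)$, which
tends to $0$ as $j\to\infty$.
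\end{proof}

\subsection{Lengths in Wasserstein space}
Let $(\nu_s)_{0\le s\le1}$ be a narrowly continuous curve in $\cP(M)$. For a real
test function $\varphi\in C_c^\infty((0,1)\times M)$, set
\begin{equation}\label{eq:DQ}
 D(\varphi):=\int_0^1\!\!\int_M\partial_s\varphi\,\dd\nu_s\,\dd s,\qquad
 Q(\varphi):=\int_0^1\!\!\int_M|\nabla\varphi|^2\,\dd\nu_s\,\dd s,
\end{equation}
where $\nabla$ is the gradient on $M$. Let $H$ be the Hilbert space of time-dependent
Borel vector fields that are square-integrable for $\dd\nu_s\,\dd s$. A field
$v\in H$ solves the \emph{continuity equation} if
$D(\varphi)+\langle v,\nabla\varphi\rangle_H=0$ for all $\varphi$. In that case
\begin{equation}\label{eq:CE}
 \W(\nu_a,\nu_b)\le\int_a^b\|v_s\|_{L^2(\nu_s)}\,\dd s\qquad(0\le a\le b\le1);
\end{equation}
see \cite[Theorem~8.3.1]{AGS} and, for manifolds, \cite[Proposition~2.5]{Erbar}. We
use this fact in its familiar dual form, for which see also \cite{GigliHan}.

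\begin{lemma}\label{lem:dual}
If $0\le E<\infty$ and $D(\varphi)^2\le E\,Q(\varphi)$ for all $\varphi$, then
$L_\W(\nu)^2\le E$.
\end{lemma}

\begin{proof}
Since $Q(\varphi)=\|\nabla\varphi\|_H^2$, the rule $\nabla\varphi\mapsto-D(\varphi)$
is a well-defined linear functional of norm at most $\sqrt E$ on a subspace of $H$.
The Riesz theorem represents it by a field $v$ with $\|v\|_H^2\le E$. This field
solves the continuity equation, so \eqref{eq:CE} gives
$L_\W(\nu)\le\int_0^1\|v_s\|_{L^2(\nu_s)}\,\dd s\le\|v\|_H$.
\end{proof}

\section{Finiteness of the inner Wasserstein distance}\label{sec:proof}

In the first two subsections we fix a disk of cycles $\alpha$ with graph $G$. In the
length--area method, finite area is not enough to reach a prescribed point: the
conformal metric $|\dd t|/(|t|\log(e/|t|))$ on $\Delta$ has finite area, yet all its
radii have infinite length. This is the reason for the weight $|t|^{-\delta}$ in
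\eqref{eq:main}. We first check that the weight is integrable.

\subsection{The weighted volume of the graph}\label{ss:volume}

\begin{lemma}\label{lem:volume}
For all sufficiently small $\delta>0$, we have
$\int_{G\cap\{0<|t|<1\}}|t|^{-\delta}\,\omega^{q+1}<\infty$.
\end{lemma}

\begin{proof}
Since $\overline\Delta\times M$ is compact and $G$ has locally finite volume, it
suffices to prove integrability near each point of $|G|\cap\{t=0\}$. The
multiplicities are locally bounded and can be ignored. Choose coordinates centered at
such a point as in (P). The form $\omega$ is at most a constant times the Euclidean
K\"ahler form, so
\[
 0\le\omega^{q+1}\le C\sum_Ip_I^*\lambda
\]
on the regular part of $|G|$. It is therefore enough to treat $p^*\lambda$ for one
branched covering $p=p_I:X\to U$, with $d$ sheets, where $|t|<1$ on $X$.

Outside the branch locus define
\[
 F(u):=\prod_{z\in p^{-1}(u)}t(z).
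\]
This function is bounded and holomorphic, so it extends holomorphically to $U$, with
$F(0)=0$. It is not identically zero, because $X\cap\{t=0\}$ has dimension
$q<\dim U$. All factors have modulus less than one, so $|F\circ p|\le|t|$. Hence, for
every open $U'\subset U$,
\[
 \int_{p^{-1}(U')}|t|^{-\delta}\,p^*\lambda\le d\int_{U'}|F|^{-\delta}\,\lambda .
\]
By Weierstrass preparation, in suitable linear coordinates $u=(u_1,u')$ on a small
polydisk $U'$ around $0$, we have $|F(u)|\ge c\prod_{j=1}^m|u_1-r_j(u')|$ with $c>0$.
Here the $r_j(u')$ are the roots of the Weierstrass polynomial. Bounding each factor
below by the smallest one gives
\[
 |F(u)|^{-\delta}\le c^{-\delta}\sum_{j=1}^m|u_1-r_j(u')|^{-m\delta}.
\]
If $m\delta<2$, the integral of the right side in $u_1$ is bounded independently of
$u'$. Thus $|F|^{-\delta}$ is integrable on $U'$.
\end{proof}

\subsection{The length--area estimate}\label{ss:rays}

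\begin{proof}[Proof of Theorem~\ref{thm:B}]
By Lemma~\ref{lem:volume}, only the first inequality remains, and we may assume that
its right side is finite. On the punctured disk $\Delta^*$ use the coordinates
\[
 s:=|t|^\delta\in(0,1),\qquad\theta:=\arg t\in S^1 .
\]
Let $D_\theta$ and $Q_\theta$ be the functionals \eqref{eq:DQ} of the curve
$s\mapsto\mu_{s^{1/\delta}e^{i\theta}}$, whose length is $L(\theta)$. Define a finite
positive measure $\sigma$ on $S^1$ by
\[
 \int_{S^1}\chi\,\dd\sigma:=\frac1{\delta V}
 \int_{G\cap\{0<|t|<1\}}\chi(\theta)\,s^{-1}\omega^{q+1}.
\]
We must show that $\int L^2\,\dd\theta\le\sigma(S^1)$. Fix a smooth function
$\chi\ge0$ on $S^1$ and a test function $\varphi(s,x)\in C_c^\infty((0,1)\times M)$.
We regard both as functions on $\Delta^*\times M$.

\smallskip
\noindent\emph{Step 1: Stokes' theorem.}
The form $\chi\,\dd\theta\wedge\omega^q$ is closed, and its product with $\varphi$ is
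smooth with compact support in $\Delta^*\times M$. Hence (S) gives
$\int_G\chi\,\dd\varphi\wedge\dd\theta\wedge\omega^q=0$. Write
$\dd\varphi=\partial_s\varphi\,\dd s+\dd_M\varphi$. Since $\dd s\wedge\dd\theta$ is a
smooth positive multiple of $\lambda$ on $\Delta^*$, Lemma~\ref{lem:fubini} applies
to the first term, and
\begin{equation}\label{eq:stokes}
 V\int_{S^1}\chi\,D_\theta(\varphi)\,\dd\theta
 =-\int_G\chi\,\dd_M\varphi\wedge\dd\theta\wedge\omega^q .
\end{equation}

\smallskip
\noindent\emph{Step 2: the Cauchy--Schwarz inequality.}
For a real $1$-form $a$ put $a^c:=-a\circ J$, where $J$ is the complex structure.
Then $(\dd\log|t|)^c=\dd\theta$. Moreover $a\wedge a^c$ is a semipositive
$(1,1)$-form, because
\begin{equation}\label{eq:positive}
 (a\wedge a^c)(w,Jw)=a(w)^2+a(Jw)^2 .
\end{equation}
On bounded Borel $1$-forms with compact support in $\Delta^*\times M$, consider the
pairing
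\[
 (a,b):=\int_G\chi\,a\wedge b^c\wedge\omega^q .
\]
It is symmetric, since only the $(1,1)$-part $\frac12(a\wedge b^c+b\wedge a^c)$ of
$a\wedge b^c$ contributes. It is positive semidefinite, since a product of $q+1$
semipositive $(1,1)$-forms is nonnegative on $G$. Therefore $(a,b)^2\le(a,a)(b,b)$.
We apply this to
\[
 a:=s^{-1/2}\,\frac{\dd_M\varphi}{|\nabla\varphi|},\qquad
 b:=s^{1/2}\,|\nabla\varphi|\,\dd\log|t|,
\]
with $a:=0$ where $\nabla\varphi=0$. Using \eqref{eq:positive} and
$s\,\dd\log|t|=\delta^{-1}\dd s$, we find
\[
 a\wedge b^c=\dd_M\varphi\wedge\dd\theta,\qquad
 a\wedge a^c\le s^{-1}\omega,\qquad
 b\wedge b^c=\delta^{-1}|\nabla\varphi|^2\,\dd s\wedge\dd\theta .
\]
By \eqref{eq:stokes}, the definition of $\sigma$, and Lemma~\ref{lem:fubini},
respectively, these three relations give
\[
 (a,b)=-V\!\int\chi\,D_\theta(\varphi)\,\dd\theta,\qquad
 (a,a)\le\delta V\!\int\chi\,\dd\sigma,\qquad
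 (b,b)=\frac V\delta\int\chi\,Q_\theta(\varphi)\,\dd\theta .
\]
Consequently
\begin{equation}\label{eq:averaged}
 \Bigl(\int\chi\,D_\theta(\varphi)\,\dd\theta\Bigr)^2
 \le\int\chi\,\dd\sigma\cdot\int\chi\,Q_\theta(\varphi)\,\dd\theta .
\end{equation}

\smallskip
\noindent\emph{Step 3: passing to one radius.}
Let $h\,\dd\theta$ be the absolutely continuous part of $\sigma$, and let
$\chi_\varepsilon$ be the standard mollifiers centered at $\theta_0$. By Lebesgue's
differentiation theorem for measures,
$\int\chi_\varepsilon\,\dd\sigma\to h(\theta_0)<\infty$ as $\varepsilon\to0$ for
almost every $\theta_0$. This condition does not involve $\varphi$. The functions
$D_\theta(\varphi)$ and $Q_\theta(\varphi)$ are continuous in $\theta$, because
$t\mapsto\mu_t$ is narrowly continuous. For each such $\theta_0$, taking
$\chi=\chi_\varepsilon$ in \eqref{eq:averaged} therefore gives in the limit
\[
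 D_{\theta_0}(\varphi)^2\le h(\theta_0)\,Q_{\theta_0}(\varphi)
 \qquad\text{for all }\varphi .
\]
By Lemma~\ref{lem:dual}, $L(\theta_0)^2\le h(\theta_0)$. The function $L$ is a
supremum of continuous functions, hence Borel, and we conclude that
$\int L^2\,\dd\theta\le\int h\,\dd\theta\le\sigma(S^1)$.
\end{proof}

\subsection{From radii to finiteness}\label{ss:end}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Write $\gamma\sim\gamma'$ if $\W_A^{\mathrm{in}}(\gamma,\gamma')<\infty$. This is an
equivalence relation on $A$.

Let $\alpha$ be a disk of cycles with values in $A$. By Theorem~\ref{thm:B},
$\alpha(0)\sim\alpha(z)$ for almost every $z\in\Delta$. Automorphisms of $\Delta$
extend holomorphically past $\overline\Delta$ and preserve null sets. Composing with
them, we see that for every $w\in\Delta$ we have $\alpha(w)\sim\alpha(z)$ for almost
every $z\in\Delta$. Two sets of full measure intersect, so
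$\alpha(w)\sim\alpha(w')$ for all $w,w'\in\Delta$.

Thus, along a holomorphic map from a connected Riemann surface to $A$, the
equivalence class is locally constant, hence constant. By Lemma~\ref{lem:curves},
every class is open in $A$. As $A$ is connected, there is only one class, that is,
$\W_A^{\mathrm{in}}$ is finite.

Finally, $A$ is closed in $B$, so it is compact for the distance
$\W(\mu(\cdot),\mu(\cdot))$ by Section~\ref{ss:cycles}. Lemma~\ref{lem:metric} shows
that $(A,\W_A^{\mathrm{in}})$ is complete and geodesic.
\end{proof}

\end{document}
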